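\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\rightsquigarrow}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\newtheorem{claim}{Claim}[definition]
\newtheorem{introtheorem}{Theorem}
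\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\square$ (claim)}}{\end{proof}}
\numberwithin{equation}{section}

\begin{document}
\title[The trichotomy in Hensel minimal and $T$-convex fields]{Zilber's trichotomy in Hensel minimal and $T$-convex valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strongly minimal structures whose universe and relations are definable in a valued field of characteristic zero. We prove that, if the valued field is $1$-h-minimal or $T$-convex, then such a structure is locally modular or interprets an algebraically closed field. There is no restriction on the dimension of the universe, nor, in the $1$-h-minimal case, on the residue field or value group. As applications, we show that a $1$-h-minimal field defines a non-locally modular strongly minimal structure only if it is real closed or algebraically closed, as expected by Castle, Hasson and Ye, and we complete the proof of the trichotomy for structures interpretable in real closed valued fields. Part of the proof is phrased in terms of accumulation sets, like those that And\'ujar Guerrero and Thomas used to classify one-dimensional definable topologies.
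\end{abstract}

\maketitle

\section{Introduction}

A structure $\MM=(M,\ldots)$ is a \emph{definable relic} of a structure $\KK=(K,\ldots)$ if $M$ is a definable subset of some $K^N$ and the basic relations of $\MM$ are definable in $\KK$. If quotients are allowed as universes, then $\MM$ is simply a \emph{relic}. A strongly minimal structure satisfies \emph{Zilber's trichotomy} if it is locally modular or interprets an algebraically closed field. Hrushovski showed that this can fail~\cite{Hr}. It holds in Zariski geometries~\cite{HZ}, and it is expected to hold for relics of structures with a tame geometry. The difficulty is that a relic need not define any of that geometry.

For relics of algebraically closed fields the trichotomy is due to Castle in characteristic zero~\cite{Ca1}, and to Castle, Hasson and Ye in general~\cite{CHY}. The latter paper also covers definable relics of algebraically closed valued fields, as conjectured in~\cite{KR}. Peterzil's o-minimal version of the problem is studied in~\cite{HOP,EHP,Ca2}. Here we are concerned with the two standard classes of tame valued fields of characteristic zero. The first consists of the \emph{$1$-h-minimal} fields of~\cite{CHR,CHRV}. It contains all non-trivially valued henselian fields of characteristic zero, their analytic expansions, and the $V$-minimal fields. The second consists of the \emph{$T$-convex} fields of~\cite{DL}, that is, o-minimal fields expanded by a proper convex subring closed under the continuous $\emptyset$-definable functions.

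The closest earlier results are as follows. Castle and Hasson proved that a non-locally modular strongly minimal definable relic of a $T$-convex field has dimension two, and left open whether it interprets a field~\cite[Theorem 1]{CH}. For a class that includes henselian fields they treated universes of dimension one, under an additional hypothesis on tangencies which they verified for $T$-convex fields~\cite[Theorem 4]{CH}. For $1$-h-minimal fields in general, a partial recovery of the closure operator was known~\cite{CHY}, and the introduction to that paper names even the $V$-minimal case as a possible difficulty. Our main theorem settles both classes in every dimension.

\begin{introtheorem}[Corollary~\ref{cor:main}]\label{thmA}
Let $\KK$ be a $1$-h-minimal valued field, of equicharacteristic zero or of mixed characteristic, or a $T$-convex field. Every strongly minimal definable relic of $\KK$ is locally modular or interprets an algebraically closed field.
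\end{introtheorem}

The $T$-convex case formally contains that of o-minimal fields, but our subject is the valued setting. Castle, Hasson and Ye expect that tame fields which are neither real closed nor algebraically closed define no non-locally modular strongly minimal structures, and they express the hope for a proof that does not depend on the dimension~\cite[Section 1.1]{CHY}. Theorem~\ref{thmA} gives such a proof for Hensel minimal fields.

\begin{introtheorem}[Corollary~\ref{cor:which}]\label{thmB}
A $1$-h-minimal field $\KK$ has a non-locally modular strongly minimal definable relic if and only if $K$ is algebraically closed or real closed. The universe of such a relic has dimension $[K^{\mathrm{alg}}:K]$.
\end{introtheorem}

For instance, every strongly minimal structure definable in $\mathbb{C}((t))$, $\mathbb{R}((t))$ or $\mathbb{Q}((t))$ is locally modular, although the last of these fields interprets arithmetic. In Theorem~\ref{thmA} one cannot allow arbitrary imaginary universes (Example~\ref{ex:residue}). For real closed valued fields one can, thanks to a reduction in~\cite{CH}.

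\begin{introtheorem}[Corollary~\ref{cor:rcvf}]\label{thmC}
Every strongly minimal structure interpretable in a real closed valued field satisfies Zilber's trichotomy.
\end{introtheorem}

We phrase part of the argument using a notion of And\'ujar Guerrero and Thomas~\cite{AGT}. To understand a definable topology that has no evident relation to the euclidean one, they record the euclidean points at which the shrinking neighbourhoods of a point accumulate. They bound the dimension of this \emph{accumulation set}~\cite[Definition 4.1 and Lemma 4.5]{AGT}, and then read off the structure of the space from which points share an accumulation set. We consider a similar set for the plane curves of a relic that pass through two points, as one point tends to the other. An analogous upper bound on dimension supplies the uniform estimates that we need (Proposition~\ref{prop:examples}). We add a lower bound (Theorem~\ref{thm:acc}). As limits of definable curves are not at our disposal in a general valued field, it is proved by a finite process of elimination. The two halves of the argument meet in Theorem~\ref{thm:slope}: the Jacobian matrix of a plane curve at a generic point depends only on the point and on \emph{one} further element of $M$. Sums and products of these matrices then give a field directly, with no need to construct a group first.

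Several ingredients are due to others. Section~\ref{sec:spec} is a version of Castle's detection of closures~\cite{Ca1,CHY}, and its proof follows his counting strategy. The notion of coherence is also taken from those papers. Obtaining a field from slopes is a long-established plan; see~\cite{MP,HZ,HS,EHP}.

Section~\ref{sec:def} fixes notation and isolates the four properties of the ambient field that we use. Section~\ref{sec:prelim} verifies them and collects elementary lemmas. Sections~\ref{sec:acc} and~\ref{sec:spec} concern accumulation sets and specializations respectively, and they are combined in Section~\ref{sec:slope}. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec:field}. Appendix~\ref{sec:ex} contains examples.

\section{Definitions}\label{sec:def}

Two notions of independence will be present at all times, one from the field and one from the relic. We introduce them in that order.

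Let $\KK$ be a one-sorted expansion of a field $K$ of characteristic zero. Let $\KK_0$ be a reduct of $\KK$ which defines, without parameters, the field operations and a distinguished ordering or non-trivial valuation. We will have $\KK_0=\KK$ except for $T$-convex fields. We write $|\cdot|$ for the absolute value of the ordering, or for the valuation in multiplicative notation, and we give $K^d$ the maximum norm. Topological notions and the symbols $O$ and $o$ refer to this norm, with constants from $K$.

We take $\KK$ to be $\kappa$-saturated, where $\kappa$ exceeds the size of all languages and parameter sets considered. In particular, an intersection of fewer than $\kappa$ neighbourhoods of a point is a neighbourhood of it. Definable sets and types are those of $\KK$ unless we say otherwise, and $a\equiv_A b$ denotes equality of types. An \emph{$A$-function} is a total map $K^d\to K^e$ that is $A$-definable in $\KK_0$.

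\begin{definition}\label{dfn:adm}
The field $\KK$ is \emph{admissible} if the following hold for all $A$.
\begin{enumerate}
\item[(D)] The algebraic closure of $A$ in $\KK$ equals its definable closure in $\KK_0$. This operator, written $\dcl$, has the exchange property. Let $\dim$ be the associated dimension. If $X$ is $A$-definable and $a\in\cl(X)\setminus X$, then $\dim(a/A)<\dim X$.
\end{enumerate}
Call $a\in K^d$ \emph{generic} over $A$ if $\dim(a/A)=d$.
\begin{enumerate}
\item[(T)] Let $f$ be an $A$-function, let $a$ be generic over $A$, and let $N\in\mathbb{N}$. Near $a$, the function $f$ has continuous partial derivatives up to order $N$, and $f(x)$ differs from its Taylor polynomial of degree $N$ at $x'$ by $O(|x-x'|^{N+1})$, uniformly in $x$ and $x'$.
\item[(U)] Let $h:K\times K^d\to K$ be an $A$-function and let $r$ be generic over $A$. If $h(\eps,r)\to0$ as $\eps\to0$, then
\[
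h(\eps,u)-h(\eps,u')=o(|u-u'|)\quad\text{as }(\eps,u,u')\to(0,r,r).
\]
Here $\eps$ ranges over $K^\times$.
\item[(F)] If $\Psi$ is a $\KK_0$-definable map from a closed ball in $K^d$ to itself, and $|\Psi(v)-\Psi(v')|<|v-v'|$ for all $v\neq v'$, then $\Psi$ has a fixed point.
\end{enumerate}
\end{definition}

By (T), an $A$-function is \emph{strictly differentiable} at a generic point $a$, meaning that $f(x)-f(x')=Df(a)(x-x')+o(|x-x'|)$ as $x,x'\to a$. We will often use two further observations. Every non-empty open set contains a generic point over any given parameters. If $B$ and $B'$ are independent over $A$, then $\dcl(AB)\cap\dcl(AB')=\dcl(A)$.

The next definition is modelled on~\cite[Definition 4.1]{AGT}.

\begin{definition}
The \emph{accumulation set} of $Z\subseteq K^\times\times K^d$ is
\[
E(Z)=\{u\in K^d:(0,u)\in\cl(Z)\}.
\]
\end{definition}

Suppose now that $\KK$ is admissible. Fix a non-locally modular strongly minimal definable relic $\MM$, and let $n=\dim M$. We may assume that $M\subseteq K^n$ (compare~\cite[Remark 4.6]{AGT}). Indeed, by (D) and compactness, $M$ is a finite union of definable sets that inject definably into $K^n$. Moreover any finite number of disjoint copies of $K$ inject definably into $K$, since inversion maps the complement of the unit ball into that ball, and $K$ contains arbitrarily many disjoint affine images of the ball.

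We write $\acl$ and $\rk$ for algebraic closure and Morley rank \emph{in $\MM$}. The words \emph{algebraic} and \emph{interalgebraic} also refer to $\MM$, as does \emph{$\MM$-independent}. The unadorned word \emph{independent} refers to $\dim$. We name constants in both structures so that the relations of $\MM$ are $\emptyset$-definable in $\KK$ and $\acl(\emptyset)$ is infinite. For a tuple $a$ and a set $B$ from $M$ we then have
\[
\acl(B)\subseteq\dcl(B)\qquad\text{and}\qquad\dim(a/B)\leq n\rk(a/B).
\]
Also, $\MM$ has weak elimination of imaginaries. So the canonical base $\Cb(a/B)$ may be regarded as a finite tuple from $\acl(B)$ with the following property: for $B'\subseteq\acl(B)$, we have $\rk(a/B')=\rk(a/B)$ if and only if $\Cb(a/B)\subseteq\acl(B')$. We refer to~\cite{Pi} for this background.

\begin{definition}
Let $a\in M^m$.
\begin{enumerate}[(a)]
\item The tuple $a$ is \emph{coherent} if $\dim(a)=n\rk(a)$.
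\item It is a \emph{circuit} if $\rk(a)=m-1$ and any $m-1$ of its coordinates are $\MM$-independent.
\item A \emph{locus} of $a$ is a set $X\ni a$ of rank $\rk(a)$, definable over $\emptyset$ in $\MM$, whose points of maximal rank all have the same $\MM$-type as $a$. If $a$ is a circuit, we also require every projection $X\to M^{m-1}$ that omits one coordinate to be finite-to-one.
\end{enumerate}
\end{definition}

\begin{definition}
Let $p=(x,y)\in M^2$, and let $t\in M^k$ have rank $k$. We call $(p,t)$ a \emph{$k$-curve} if $\rk(x/t)=\rk(y/t)=\rk(p/t)=1$ and $t$ is interalgebraic with $\Cb(p/t)$. For a locus $C$ of $(p,t)$, we write $C_{t'}=\{q:(q,t')\in C\}$.
\end{definition}

For a $k$-curve and any $B\subseteq M$,
\begin{equation}\label{eq:cb}
\rk(p/B)=\rk(p/Bt)=1\quad\Longrightarrow\quad t\subseteq\acl(B).
\end{equation}
In particular, if $k\geq1$ then $\rk(p)=2$ and $\rk(t/p)=k-1$. A $2$-curve is therefore a circuit: by~\eqref{eq:cb}, $p$ has rank two over either coordinate of $t$.

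Since $\MM$ is not locally modular, it has a $k$-curve for some $k\geq2$ (see~\cite[Chapter 2]{Pi}). Naming $k-2$ of the parameters gives a $2$-curve. Naming one coordinate of an $\MM$-independent copy of it gives a circuit of length three. We assume from now on that both exist over $\emptyset$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Admissible fields}

The first lemma uses only (D). Its second part is the counterpart of~\cite[Lemma 4.5]{AGT}.

\begin{lemma}\label{lem:gen}
Let $a\in K^d$ be generic over $A$.
\begin{enumerate}[(a)]
\item Every $A$-definable subset of $K^d$ containing $a$ is a neighbourhood of $a$.
\item If $Z\subseteq K^\times\times K^d$ is $A$-definable and $\dim Z\leq d$, then $a\notin E(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (D) to the complement of the set in (a), and to $Z$ and $(0,a)$ in (b).
\end{proof}

Thus an identity between $A$-functions that holds at a generic point holds near it, and may be differentiated.

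\begin{lemma}\label{lem:rank}
If $f$ is an $A$-function and $a$ is generic over $A$, then $Df(a)$ has rank $\dim(f(a)/A)$.
\end{lemma}
\begin{proof}
Let $b=f_I(a)$ be a maximal subtuple of $f(a)$ that is generic over $A$. Then $f=\Phi\circ f_I$ near $a$ for some $A$-function $\Phi$, so the rank is at most $|I|$. Extend $b$ to a generic tuple $(b,c)$ interdefinable with $a$ over $A$, and write $a=\psi(b,c)$. Differentiating $f_I(\psi(b,c))=b$ shows that $Df_I(a)$ is surjective.
\end{proof}

\begin{lemma}\label{lem:wronski}
Let $\mu:K\to K^l$ be an $A$-function, let $z$ be generic over $A$, and let $\theta\in K^l$ be arbitrary. If $\theta\cdot\mu(z+\eps)=O(|\eps|^\nu)$ for every $\nu$, then $\theta\cdot\mu$ vanishes near $z$.
\end{lemma}
\begin{proof}
The rule $f(z)\mapsto f'(z)$ defines a derivation of the field $\dcl(Az)$. By Lemma~\ref{lem:rank}, its field of constants is $\dcl(A)$. Linear relations over $\dcl(A)$ between the $\mu_i(z)$ persist near $z$. So, after discarding coordinates and changing $\theta$, we may assume that there are none. By the Wronskian criterion~\cite[Chapter III]{Ka}, the vectors $\mu^{(j)}(z)$, $j<l$, then span $K^l$. By (T) they are all orthogonal to $\theta$. Hence $\theta=0$.
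\end{proof}

\begin{lemma}\label{lem:ift}
Let $H:K^n\times K^l\to K^n$ be definable in $\KK_0$, let $L$ be an invertible matrix, and let $z$ tend to $z_0$ within some subset of $K^l$. Suppose that $H(v_0,z)\to0$, and that
\[
H(v,z)-H(v',z)=L(v-v')+o(|v-v'|)\quad\text{as }(v,v',z)\to(v_0,v_0,z_0).
\]
Then, for every neighbourhood $V$ of $v_0$, the map $H(\cdot,z)$ has a zero in $V$ for all $z$ close enough to $z_0$.
\end{lemma}
\begin{proof}
Fix $\lambda\in K^\times$ with $|\lambda|<1$, taking $\lambda=1/2$ in the ordered case. Choose a closed ball in $V$ around $v_0$ on which $v\mapsto v-L^{-1}H(v,z)$ is $|\lambda|$-Lipschitz for $z$ near $z_0$. For $z$ closer still, this map sends the ball into itself. Apply (F).
\end{proof}

\subsection{Hensel minimal and $T$-convex fields}

We use the following results of Cluckers, Halupczok and Rideau-Kikuchi. They also serve as all that the reader needs to know about the definition of $1$-h-minimality.

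\begin{fact}[\cite{CHR}]\label{fact:hmin}
Let $\KK$ be $1$-h-minimal of equicharacteristic zero.
\begin{enumerate}[(a)]
\item For each $A$-definable $f:K\to K$ there is a finite $A$-definable set such that, on every ball disjoint from it, both $|f(x)|$ and $|f(x)-f(x')|/|x-x'|$ are constant (\S\S2.6, 2.8).
\item Every definable chain of balls in $K$ has non-empty intersection (\S2.7).
\item There is a $1$-h-minimal expansion of $\KK$ in which algebraic and definable closure agree on $K$ (\S4.3).
\item Algebraic closure has the exchange property, and $\dim(\cl(X)\setminus X)<\dim X$ for non-empty definable $X$ (\S5.3).
\item Given an $A$-definable $f:K^d\to K$ and $N$, there is an $A$-definable set of dimension less than $d$ such that, on every box disjoint from it, $f$ is $N+1$ times continuously differentiable and satisfies the uniform Taylor estimate in \textup{(T)} (\S\S5.1, 5.6).
\end{enumerate}
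\end{fact}

If $\KK$ is $1$-h-minimal of mixed characteristic $(0,\ell)$ and $\aleph_1$-saturated, with valuation ring $\OO$, then its expansion by $\OO[1/\ell]$ is $1$-h-minimal of equicharacteristic zero for the new valuation~\cite[\S2.2]{CHRV}.

\begin{proposition}\label{prop:examples}
Every $1$-h-minimal field and every $T$-convex field is a reduct of a structure with an admissible elementary extension, after first passing to an elementary extension in mixed characteristic.
\end{proposition}
\begin{proof}
\textbf{Case 1: $1$-h-minimal fields.} By the preceding remark and Fact~\ref{fact:hmin}(c), we may assume that $\KK$ has equicharacteristic zero, that the two closures agree, and that $\KK$ is sufficiently saturated. Let $\KK_0=\KK$. Properties (D) and (T) are given by Fact~\ref{fact:hmin}(d) and (e).

For (U), apply Fact~\ref{fact:hmin}(a) to $h$ as a function of each $u_j$ in turn, with the other variables as parameters. By compactness there is an $A$-definable $Z\subseteq K^\times\times K^d$ of dimension at most $d$ that contains the resulting finite sets. By Lemma~\ref{lem:gen}(b), $r\notin E(Z)$. So there is a ball $V=\{|u-r|\leq|\rho|\}$, $\rho\neq0$, such that $\{\eps\}\times V$ misses $Z$ for all small $\eps\neq0$. Changing one coordinate at a time, we see that $|h(\eps,u)|=|h(\eps,r)|$ on $V$. On each line in $V$ parallel to an axis, the norm of the difference quotient of $h(\eps,\cdot)$ is constant. Evaluating it at two points at distance $|\rho|$ bounds it by $|h(\eps,r)|/|\rho|$. This is therefore a Lipschitz constant for $h(\eps,\cdot)$ on $V$, and it tends to $0$.

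For (F) we repeat the usual ultrametric argument. Suppose that $\rho(v)=|\Psi(v)-v|$ never vanishes. For $v\neq v'$ we have $|v-v'|\leq\max(\rho(v),\rho(v'))$, so the closed balls with centre $v$ and radius $\rho(v)$ form a chain. By Fact~\ref{fact:hmin}(b), applied in each coordinate, they have a common point $v_0$. It lies in the ball centred at $\Psi(v_0)$, whence $\rho(v_0)\leq\rho(\Psi(v_0))<\rho(v_0)$, which is absurd.

\textbf{Case 2: $T$-convex fields.} Take $\KK$ sufficiently saturated, let $\KK_0$ be the underlying o-minimal field, and use the ordering. By quantifier elimination~\cite{DL}, an $A$-definable set is a boolean combination of sets $A$-definable in $\KK_0$ and sets $\{x:f(x)\in\OO\}$, where $f$ is an $A$-function. Since $\OO$ is clopen, such a set is a finite union of relatively clopen subsets of $A$-definable cells of $\KK_0$. Property (D) now follows from the corresponding o-minimal facts~\cite{vdD}. Property (T) follows from $C^{N+1}$ cell decomposition. For (F), take a point at which $|\Psi(v)-v|$ is least.

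For (U), let $\eta>0$. After decreasing $\eta$, we may assume that $r$ is generic over $A\eta$. Take a cell decomposition over $A\eta$ such that, on each open cell, $h$ is $C^1$ and all the functions $\partial h/\partial u_j\pm\eta$ have constant sign. By Lemma~\ref{lem:gen}(b), there are $\delta>0$ and a box $V\ni r$ such that each of $(-\delta,0)\times V$ and $(0,\delta)\times V$ lies in a single open cell. By Lemma~\ref{lem:gen}(a), we may assume that $h(\eps,u)\to0$ for all $u\in V$. The mean value theorem then excludes $\partial h/\partial u_j\geq\eta$ and $\partial h/\partial u_j\leq-\eta$ on these sets. So $h(\eps,\cdot)$ is $d\eta$-Lipschitz on $V$ for $0<|\eps|<\delta$.
\end{proof}

\subsection{Plane curves}

From here until the end of the proof of Theorem~\ref{thm:main}, $\KK$ is admissible and $\MM$ is as in Section~\ref{sec:def}.

\begin{lemma}\label{lem:coh}
Let $a$ be coherent.
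\begin{enumerate}[(a)]
\item For tuples $b,c$ from $\acl(a)$, we have $\dim(b/c)=n\rk(b/c)$. In particular, the two notions of independence agree on $\acl(a)$.
\item Let $X\ni a$ have rank $\rk(a)$ and be $\emptyset$-definable in $\MM$. Write $a=(a',\phi(a'))$, where $a'$ is a maximal $\MM$-independent subtuple and $\phi$ is a $\emptyset$-function. Then $X$ coincides near $a$ with the graph of $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\subseteq\acl(a)$, we have $n\rk(a)=\dim(a/c)+\dim(c)\leq n\rk(a/c)+n\rk(c)=n\rk(a)$. So $c$ is coherent, and (a) follows by additivity. In (b), the symmetric difference of the two sets omits $a$ and has dimension at most $\dim(a)$. By (D), $a$ is not in its closure.
\end{proof}

\begin{lemma}\label{lem:two}
Let $(p,t)$ be a $k$-curve with $k\geq2$ and locus $C$. If $q\in C_t$ and $q\not\subseteq\acl(p)$, then $\rk(t/pq)\leq k-2$.
\end{lemma}
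\begin{proof}
Otherwise $q$ and $t$ are $\MM$-independent over $p$, and so
\[
1\leq\rk(q/p)=\rk(q/pt)\leq\rk(q/t)\leq1.
\]
Then $(q,t)$ has maximal rank in $C$, so it is a $k$-curve. By~\eqref{eq:cb}, $t\subseteq\acl(p)$. This contradicts $\rk(t/p)=k-1$.
\end{proof}

\begin{definition}
Let $(x,y,B)$ be coherent, with $x\in M\setminus\acl(B)$ and $y\in\acl(Bx)$. Write $y=f(x)$ for a $B$-function $f$. The \emph{slope} of $y$ with respect to $x$ over $B$ is the $n\times n$ matrix $s_B(y/x)=Df(x)$. For a coherent $k$-curve $(p,t)$, we write $s(p,t)$ for $s_t(y/x)$.
\end{definition}

The slope does not depend on $f$, and it is unchanged if $B$ is enlarged while $x$ stays generic. By Lemma~\ref{lem:rank}, it is zero if $y\in\acl(B)$ and invertible otherwise. The next lemma is the familiar transversality of generic intersections (compare~\cite{CH}).

\begin{lemma}\label{lem:trans}
Let $(p,t)$ be a coherent $k$-curve with $k\geq2$, and let $u\equiv_pt$ be independent from $t$ over $p$. Then $s(p,t)-s(p,u)$ is invertible. In particular, $s(p,t)\notin\dcl(p)$.
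\end{lemma}
\begin{proof}
The tuple $(p,t,u)$ is coherent of rank $2k$. Since $t\not\subseteq\acl(u)$, \eqref{eq:cb} gives $p\subseteq\acl(tu)$. So $(t,u)$ is generic, and $x=\xi(t,u)$ for a $\emptyset$-function $\xi$. Write $y=f(x,t)=f(x,u)$ for a $\emptyset$-function $f$. Differentiating $f(\xi(t,u),t)=f(\xi(t,u),u)$ with respect to $t$ gives
\[
\big(s(p,u)-s(p,t)\big)\,\partial_t\xi=\partial_tf(x,t).
\]
As $y$ is generic over $x$, the right-hand side is surjective by Lemma~\ref{lem:rank}.
\end{proof}

\section{Accumulation sets of level sets}\label{sec:acc}

This section concerns only the ambient field. We show that the level sets of a degenerating family of maps, taken through a generic point, do not lose dimension in the limit. The limit map itself may have too small a rank (Example~\ref{ex:level}), so we repeatedly eliminate its dependent coordinates. The procedure resembles the computation of a flat limit by saturation, and the inversion algorithm of nonlinear control theory~\cite{Si}.

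\begin{theorem}\label{thm:acc}
Let $g:K\times K^d\to K^n$ be an $A$-function and let $r$ be generic over $A$. Suppose the following.
\begin{enumerate}[(i)]
\item For every $N$, $g(\eps,r)$ is a polynomial in $\eps$ up to $O(|\eps|^{N+1})$.
\item For small $\eps\neq0$, the map $g(\eps,\cdot)$ is differentiable at $r$. For some $n\times n$ minor $\Delta(\eps)$ of its derivative and some $\nu\in\mathbb{N}$, $\Delta(\eps)$ is not $O(|\eps|^\nu)$.
\end{enumerate}
Let $Y=\{(\eps,u):\eps\neq0,\ g(\eps,u)=g(\eps,r)\}$. Then $E(Y)$ contains a point $r^*\equiv_Ar$ with $\dim(r^*/Ar)=d-n$.
\end{theorem}
\begin{proof}
By (i), $g(\eps,r)$ converges as $\eps\to0$. Write its limit as $G(r)$, for an $A$-function $G$. Applying (U) to the coordinates of $g-G$, we obtain
\begin{equation}\label{eq:unif}
g(\eps,u)-g(\eps,u')=DG(r)(u-u')+o(|u-u'|)\quad\text{as }(\eps,u,u')\to(0,r,r).
\end{equation}
In particular $\partial_ug(\eps,r)\to DG(r)$, so $\Delta$ is bounded near $0$ and $\nu\geq1$. We argue by induction on $\nu$.

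\textbf{Case 1: $G(r)$ is not generic over $A$.} Choose a set of indices $I$, an index $j\notin I$ and an $A$-function $\Phi$ such that $G_I(r)$ is generic over $A$ and $G_j(r)=\Phi(G_I(r))$. Replace the coordinate $g_j$ by
\[
\frac{g_j-\Phi(g_I)}{\eps},
\]
giving it the value $0$ at $\eps=0$. This does not change $Y$. By (T) for $\Phi$ at $G_I(r)$, the numerator at $r$ satisfies (i), and its constant term is zero. So the new map satisfies (i). It is differentiable at $r$ for small $\eps\neq0$, since $\Phi$ is differentiable near $G_I(r)$. Its derivative is obtained by subtracting from row $j$ a combination of the other rows, and then dividing that row by $\eps$. Thus $\Delta$ is replaced by $\Delta/\eps$, and (ii) holds with $\nu-1$. We conclude by induction.

\textbf{Case 2: $G(r)$ is generic over $A$.} Let $r^*$ realize the type of $r$ over $A\,G(r)$, independently from $r$. Then $G(r^*)=G(r)$ and $\dim(r^*/Ar)=d-n$. Moreover $g(\eps,r^*)\to G(r)$, and~\eqref{eq:unif} holds at $r^*$. By Lemma~\ref{lem:rank}, some $n$ columns of $DG(r^*)$ form an invertible matrix. Let $v$ denote the corresponding coordinates of $u$, and fix the others at their values in $r^*$. Lemma~\ref{lem:ift} applies to $H(v,\eps)=g(\eps,u)-g(\eps,r)$, and shows that $r^*\in E(Y)$.
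\end{proof}

\section{Specializations. Semicontinuity of the rank}\label{sec:spec}

Here we show that the relic notices when two points collide. The result is a form of the detection of closures in~\cite{Ca1,CHY}. We give a full proof, in the shape that we need.

For $a,a'\in M^m$, we write $a'\spec a$ if $a$ is in the closure of every $\emptyset$-definable set containing $a'$. By saturation, every neighbourhood of $a$ then contains a realization of the type of $a'$. Conversely, all $a'\in M^m$ close enough to $a$ satisfy $a'\spec a$.

\begin{theorem}\label{thm:spec}
Suppose that $a'\spec a$ and that each coordinate $a_i\in M$ is generic over $\emptyset$. Then $\rk(a)\leq\rk(a')$. If equality holds and $a_i=a_j$, then $a'_j\in\acl(a'_i)$.
\end{theorem}

Almost all of the work is in the case of circuits.

\begin{lemma}\label{lem:circuit}
Under the hypotheses of Theorem~\ref{thm:spec}, suppose that $a'$ is a circuit of length $m\geq2$ and that $\rk(a)\geq m-1$. Then $a$ is a circuit.
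\end{lemma}
\begin{proof}
Let $X$ be a locus of $a'$, and let $C\subseteq M^4$ be a locus of a $2$-curve. For $t=(t_1,\ldots,t_m)\in(M^2)^m$, put
\[
N(t)=\{(v,y)\in M\times X:(v,y_i)\in C_{t_i}\text{ for all }i\}.
\]
Suppose that $\rk(t)=2m$ and $(v,y)\in N(t)$. Then $\rk(v,y)\leq m$ and $\rk(t_i/vy_i)\leq1$ for each $i$. So equality holds in all of these, and $(v,y)\subseteq\acl(t)$. It follows that $v\notin\acl(\emptyset)$, that $y$ is a circuit over $v$, and that each $(v,y_i,t_i)$ has rank three. It also follows that $N(t)$ is finite. By strong minimality, $|N(t)|$ is the same for all $t$ of rank $2m$.

Let $b$ be $a$ or a realization of the type of $a'$. Write $r_i$ for the first coordinate of $t_i$, and $r=(r_1,\ldots,r_m)$. Call $(z,t)$ a \emph{frame at $b$} if $(z,r)\in M^{m+1}$ is generic over $b$ and $(z,b_i)\in C_{t_i}$ for all $i$. Frames exist. In a frame, each $(z,b_i,t_i)$ is a $2$-curve, and the $t_i$ are $\MM$-independent over $(z,b)$, each of rank one.

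\begin{claim}\label{cl:1}
If $(z,t)$ is a frame at $b$, then $\rk(t)=2m$.
\end{claim}
\begin{claimproof}
We have $\rk(z,b,t)=\rk(b)+m+1$ and $b\subseteq\acl(z,t)$. This suffices if $\rk(b)=m$. If $\rk(b)=m-1$, we must show that $z\in\acl(t)$. Suppose not, and choose $i$ such that $b_i$ is algebraic over the other coordinates of $b$. Then $(z,b_i)$ has rank one both over $t$ and over $(t_j)_{j\neq i}$. By~\eqref{eq:cb}, $t_i$ is algebraic over $(t_j)_{j\neq i}$, which is impossible in a frame.
\end{claimproof}

Assume for a contradiction that $a$ is not a circuit. Then two of its coordinates are $\MM$-independent. Fix a frame $(z,t)$ at $a$, and put $B=(z,a)$ and $p_i=(z,a_i)$. Let $(v,y)\in N(t)$, and put $q_i=(v,y_i)$.

\begin{claim}\label{cl:2}
We have $v\notin\acl(B)$. In particular, $(z,a)\notin N(t)$.
\end{claim}
\begin{claimproof}
Suppose that $v\in\acl(B)$. Then $y_i\in\acl(Bt_i)$ for each $i$. As $y$ is a circuit, $y_i$ is also algebraic over $B$ and $(t_j)_{j\neq i}$. Hence $y_i\in\acl(B)$, and so $\rk(t_i/p_iq_i)=1$. By Lemma~\ref{lem:two}, $q_i\subseteq\acl(p_i)$. Both pairs have rank two, so $\acl(q_i)=\acl(p_i)$ for all $i$. Taking $a_i$ and $a_j$ to be $\MM$-independent, we get $v\in\acl(za_i)\cap\acl(za_j)=\acl(z)$. So $v$ and $z$ are interalgebraic, and each $y_i$ is interalgebraic with $a_i$ over $z$. Then $a$ is a circuit over $z$. Since $z\notin\acl(a)$, it is a circuit, contrary to assumption.
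\end{claimproof}

\begin{claim}\label{cl:3}
Every neighbourhood of $(v,y)$ meets $N(t')$ for all $t'$ close enough to $t$.
\end{claim}
\begin{claimproof}
By Claim~\ref{cl:2} and Lemma~\ref{lem:two}, $t_i\subseteq\acl(p_iq_i)$ for all $i$. So $\dim(vy/B)\geq\dim(t/B)=nm$. Therefore $v$, together with any $m-1$ coordinates of $y$, is generic over $B$. In particular $y$ is coherent. Since $a_i$ is generic, so is $(p_i,q_i)$, and hence $(q_i,t_i)$ is coherent.

By Lemma~\ref{lem:coh}(b), $C$ is a graph $y_i=f_i(v,t_i)$ near $(q_i,t_i)$, and $X$ is a graph $y_m=\phi(y_1,\ldots,y_{m-1})$ near $y$. These functions are strictly differentiable at the points concerned. Put
\[
H(v,t)=f_m(v,t_m)-\phi\big(f_1(v,t_1),\ldots,f_{m-1}(v,t_{m-1})\big).
\]
By Lemma~\ref{lem:ift}, it is enough to show that $\partial_vH$ is invertible at $(v,t)$.

Write $t_i=\chi_i(r_i)$ and $v=\xi(r)$, for $B$-functions $\chi_i$ and $\xi$. Since $r$ is generic over $B$, we may differentiate $H(\xi(r),\chi_1(r_1),\ldots,\chi_m(r_m))=0$ with respect to $r_m$. This gives
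\[
\partial_vH\cdot\partial_{r_m}\xi=-\partial_{t_m}f_m(v,t_m)\cdot D\chi_m(r_m).
\]
Up to sign, the right-hand side is the derivative at $r_m$ of the $Bv$-function $f_m(v,\chi_m(\cdot))$. The value $y_m$ of this function is generic over $Bv$, and hence so is $r_m$. By Lemma~\ref{lem:rank}, the derivative is invertible. So $\partial_vH$ is invertible too.
\end{claimproof}

Choose pairwise disjoint neighbourhoods of $(z,a)$ and of the points of $N(t)$. Each $(z,a_i,t_i)$ is coherent. So, near this point, $C$ is the graph of a function of $(z,a_i,r_i)$ that is continuous there. Take a realization $b$ of the type of $a'$ close to $a$, and then $(z',r')$ close to $(z,r)$ and generic over $b$. These extend to a frame $(z',t')$ at $b$ with $t'$ as close to $t$ as we wish. By Claim~\ref{cl:3}, $N(t')$ meets the chosen neighbourhood of each point of $N(t)$. It also contains $(z',b)$, which lies in the chosen neighbourhood of $(z,a)$. So $|N(t')|>|N(t)|$. By Claim~\ref{cl:1}, both $t$ and $t'$ have rank $2m$, and this is a contradiction.
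\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The relation $\spec$ passes to subtuples. Finite sets are closed, so no $a'_i$ is algebraic over $\emptyset$. By Lemma~\ref{lem:circuit}, a set of indices that is a circuit for $a'$ is not $\MM$-independent for $a$. So every $\MM$-independent set of indices for $a$ is one for $a'$, and $\rk(a)\leq\rk(a')$.

Suppose that the ranks are equal and that $a_i=a_j$ with $i\neq j$. Extend $\{i\}$ to a basis $I$ for $a$. Then $I$ is also a basis for $a'$. Let $J\subseteq I\cup\{j\}$ be a circuit for $a'$. It has rank at least $|J|-1$ for $a$, so by Lemma~\ref{lem:circuit} it is a circuit for $a$. The only circuit for $a$ inside $I\cup\{j\}$ is $\{i,j\}$. Hence $J=\{i,j\}$.
\end{proof}

\section{Slopes. Factorization through one element of the relic}\label{sec:slope}

A slope has $n^2$ entries, and the curve may depend on any number of parameters. The main result of this section is that one element of $M$ accounts for all of them.

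\begin{theorem}\label{thm:slope}
Let $(x,y,B)$ be coherent, with $x\in M\setminus\acl(B)$ and $y\in\acl(Bx)$. There is an element $c\in\acl(Bx)$ such that $s_B(y/x)\in\dcl(x,y,c)$.
\end{theorem}

We first find many curves with the same slope. They come from an accumulation set, which Theorem~\ref{thm:acc} bounds from below and Theorem~\ref{thm:spec} from above.

\begin{lemma}\label{lem:tangent}
Let $(p,t)$ be a coherent $k$-curve with $k\geq2$. There is $u\equiv_pt$ such that $(p,t,u)$ is coherent, $\rk(u/pt)=k-2$ and $s(p,u)=s(p,t)$.
\end{lemma}
\begin{proof}
Let $p=(x,y)$ and let $C$ be a locus of $(p,t)$. Write $y=f(x,t)$ for a $\emptyset$-function $f$, so that $C$ is the graph of $f$ near $(p,t)$. Let $r$ be a subtuple of $t$ of length $k-1$ that is generic over $p$, and write $t=\chi(r)$ for a $p$-function $\chi$. Choose $w\in K^n$ generic over $(p,t)$. Put $A=(p,w)$, $d=n(k-1)$ and
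\[
g(\eps,r')=f(x+\eps w,\chi(r')).
\]

\begin{claim}
The map $g$ satisfies the hypotheses of Theorem~\ref{thm:acc} at $r$.
\end{claim}
\begin{claimproof}
Condition (i) follows from (T) at the generic point $(x,t)$. For small $\eps$, the derivative of $g(\eps,\cdot)$ at $r$ is $\partial_tf(x+\eps w,t)\cdot D\chi(r)$.

Take $\eps$ small and generic over $Ar$. The point $q=(x+\eps w,g(\eps,r))$ lies on $C_t$ and is not algebraic over $p$. By Lemma~\ref{lem:two}, $\dim(r/pq)\leq d-n$. So $g(\eps,r)$ is generic over $A\eps$, and the derivative has rank $n$ by Lemma~\ref{lem:rank}. Hence one of its $n\times n$ minors $\Delta(\eps)$ does not vanish identically on any neighbourhood of $0$.

By the Cauchy--Binet formula, $\Delta(\eps)=\theta\cdot\mu(x+\eps w)$. Here $\theta$ is a constant vector, and $\mu$ is the $t$-function listing the maximal minors of $\partial_tf(\cdot,t)$. Let $z\in K$ be generic over $(x,w,t)$, and put $x^*=x-zw$. The tuple $(x^*,z,w,t)$ is interdefinable with $(x,z,w,t)$, so $z$ is generic over $(x^*,w,t)$. Lemma~\ref{lem:wronski}, applied to $z'\mapsto\mu(x^*+z'w)$, shows that $\Delta(\eps)$ is not $O(|\eps|^\nu)$ for some $\nu$.
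\end{claimproof}

Let $Y$ and $r^*$ be given by Theorem~\ref{thm:acc}, and put $u=\chi(r^*)$. Then $u\equiv_pt$ and $\dim(u/pwt)=n(k-2)$. Let $(\eps,r')\in Y$ tend to $(0,r^*)$, and put $u'=\chi(r')$. Eventually $u'\equiv_pt$, by Lemma~\ref{lem:gen}(a), and
\[
f(x,u')=y=f(x,t),\qquad f(x+\eps w,u')=f(x+\eps w,t).
\]
Subtract, divide by $\eps$, and use strict differentiability at $(x,u)$ and $(x,t)$. The result is
\begin{equation}\label{eq:dir}
s(p,u)w=s(p,t)w.
\end{equation}

Now take $(\eps,r')\in Y$ very close to $(0,r^*)$, and put $x'=x+\eps w$ and $q=(x',f(x',t))$. We may arrange that $x'\notin\dcl(p)$, that $q\in C_t\cap C_{u'}$, and that
\[
(p,q,t,u')\spec(p,p,t,u).
\]
By Lemma~\ref{lem:two}, the tuple on the left has rank at most $4+2(k-2)=2k$. Every coordinate on the right is generic. Since $x'\notin\acl(x)$, Theorem~\ref{thm:spec} shows that the rank drops strictly. So $\rk(p,t,u)\leq2k-1$, that is, $\rk(u/pt)\leq k-2$. Therefore
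\[
n(k-2)=\dim(u/pwt)\leq\dim(u/pt)\leq n\rk(u/pt)\leq n(k-2),
\]
and equality holds throughout. Thus $(p,t,u)$ is coherent and $\rk(u/pt)=k-2$. Moreover $w$ is generic over $(p,t,u)$, so~\eqref{eq:dir} forces $s(p,u)=s(p,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
If $y\in\acl(B)$, the slope is zero and $c=x$ will do. Otherwise let $p=(x,y)$, and let $t$ be a maximal $\MM$-independent subtuple of $\Cb(p/B)$. Then $(p,t)$ is a coherent $k$-curve for some $k$, and the slope is $s=s(p,t)$. If $k\leq1$, then $s\in\dcl(p,t)$ and there is nothing to prove. Suppose that $k\geq2$.

Let $u$ be given by Lemma~\ref{lem:tangent}, and let $\tilde u\equiv_{pt}u$ be independent from $u$ over $(p,t)$. Then $(p,t,u,\tilde u)$ is coherent, and $\rk(\tilde u/ptu)=\rk(\tilde u/pt)=k-2$. The matrix $s$ lies in both $\dcl(pu)$ and $\dcl(p\tilde u)$, but not in $\dcl(p)$, by Lemma~\ref{lem:trans}. So $u$ and $\tilde u$ are dependent over $p$. By Lemma~\ref{lem:coh}(a), we get $\rk(\tilde u/pu)=k-2$ as well. Consequently
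\[
\Cb(\tilde u/ptu)\subseteq D:=\acl(pt)\cap\acl(pu).
\]
Thus $\tilde u$ and $t$ are independent over $D$. As $s\in\dcl(p\tilde u)\cap\dcl(pt)$, it follows that $s\in\dcl(D)$. Finally,
\[
\rk(D/p)\leq\rk(t/p)+\rk(u/p)-\rk(tu/p)=2(k-1)-(2k-3)=1.
\]
So $D=\acl(p,c)$ for some element $c\in D$.
\end{proof}

\section{Interpreting a field}\label{sec:field}

We now turn matrix identities between slopes into algebraic dependences in $\MM$, and deduce the theorems of the introduction.

\begin{theorem}\label{thm:main}
A non-locally modular strongly minimal definable relic of an admissible field interprets a strongly minimal algebraically closed field.
\end{theorem}

We use the following consequence of Hrushovski's group configuration theorem and of his description of groups acting on strongly minimal sets; see~\cite{Bo} and~\cite[Chapters 1 and 5]{Pi}. Given tuples $a_1,a_2,a_3,b_1,b_2,b_3$, the \emph{lines} are
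\[
\{a_1,a_2,a_3\},\quad\{a_1,b_1,b_2\},\quad\{a_2,b_2,b_3\},\quad\{a_3,b_1,b_3\}.
\]

\begin{fact}\label{fact:config}
Suppose that the following hold in $\MM$, over some parameter set.
\begin{enumerate}[(a)]
\item Each $a_i$ has rank two and each $b_i$ has rank one.
\item Each $a_i$ is algebraic over the other two. On each line $\{a,b,b'\}$, the tuples $b$ and $b'$ are interalgebraic over $a$.
\item Any three of the six tuples that do not form a line are $\MM$-independent.
\item On each line $\{a,b,b'\}$, the tuple $a$ is interalgebraic with $\Cb(bb'/a)$.
\end{enumerate}
Then $\MM$ interprets a strongly minimal algebraically closed field.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: nine matrices.} Let $(x_0,x_1,y_1,z_1,y_2,z_2)\in M^6$ be generic. For $i=1,2$, choose $x_{i+1}$ so that $(y_i,z_i,x_{i+1})$ is a circuit, and write $x_{i+1}=F_i(y_i,z_i)$ for a $\emptyset$-function $F_i$. Let $P$ consist of these eight elements. By Lemma~\ref{lem:rank}, the matrices $\partial_yF_i$ and $\partial_zF_i$ at $(y_i,z_i)$ are invertible. Their entries lie in $\dcl(P)$.

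Choose $\tau_0,\tau_1,\tau'_1,\tau_2,\tau'_2\in M^2$, with first coordinates jointly generic over $P$, such that
\[
(x_0,x_1,\tau_0),\qquad(x_i,y_i,\tau_i),\qquad(x_0,z_i,\tau'_i)\qquad(i=1,2)
\]
are $2$-curves. The tuple of all elements chosen is coherent of rank $11$. Let $\Omega$ be its algebraic closure, and put $B=(\tau_1,\tau'_1,\tau_2,\tau'_2)$. The eleven coordinates of $(x_0,\tau_0,B)$ generate $\Omega$, so they are $\MM$-independent. Since $\rk(\tau_0/x_0x_1)=1$, so are the ten coordinates of $(x_0,x_1,B)$. Define
\[
\sigma_1=s_{\tau_0}(x_1/x_0),\qquad\alpha_i=\partial_yF_i\cdot s_{\tau_i}(y_i/x_i),\qquad\beta_i=\partial_zF_i\cdot s_{\tau'_i}(z_i/x_0)\qquad(i=1,2).
\]
These five matrices are invertible and independent over $P$. Each is definable over $P$ and the first coordinate of its own parameter. By Lemma~\ref{lem:trans}, and because each parameter is independent from $P$ over its point, none of them is in $\dcl(P)$.

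The chain rule gives four further slopes:
\begin{equation}\label{eq:chain}
\begin{aligned}
\sigma_2&:=s_{B\tau_0}(x_2/x_0)=\alpha_1\sigma_1+\beta_1,&\qquad\alpha_3&:=s_{Bx_0}(x_3/x_1)=\alpha_2\alpha_1,\\
\sigma_3&:=s_{B\tau_0}(x_3/x_0)=\alpha_2\sigma_2+\beta_2,&\qquad\beta_3&:=s_{Bx_1}(x_3/x_0)=\alpha_2\beta_1+\beta_2.
\end{aligned}
\end{equation}
Note that $\sigma_3=\alpha_3\sigma_1+\beta_3$. None of these four is in $\dcl(P)$. Otherwise the corresponding equation would make one of $\beta_1$, $\alpha_2$, $\beta_2$ definable over $P$ and the other four of the first five matrices.

\textbf{Step 2: passing to $\MM$.} For each of the nine matrices $s$ there is an element $[s]\in\Omega$ with $s\in\dcl(P,[s])$. For the first five we take the first coordinate of the parameter, and for the others we use Theorem~\ref{thm:slope}. For every $S\subseteq\Omega$,
\begin{equation}\label{eq:transfer}
s\in\dcl(PS)\quad\Longleftrightarrow\quad[s]\in\acl(PS).
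\end{equation}
Indeed, if $[s]\notin\acl(PS)$, then $[s]$ is independent from $S$ over $P$ by Lemma~\ref{lem:coh}(a), and $s\in\dcl(PS)$ would give $s\in\dcl(P)$. The other implication is clear.

Put $a_i=([\alpha_i],[\beta_i])$ and $b_i=[\sigma_i]$ for $i=1,2,3$. We check the conditions of Fact~\ref{fact:config} over $P$, which we omit from the notation for the rest of the proof.

By~\eqref{eq:chain}, any two of the pairs $(\alpha_i,\beta_i)$ determine the third. On each line $\{a,b,b'\}$, the associated matrices satisfy $\sigma'=\alpha\sigma+\beta$ with $\alpha$ invertible and $\sigma\in\{\sigma_1,\sigma_2\}$. So~\eqref{eq:transfer} gives (b). We have $\rk(a_1,a_2,b_1)=5$, and by (b) any two of the $a_i$ together with any $b_j$ have the same algebraic closure as $(a_1,a_2,b_1)$. This proves (a), and also (c) for such triples.

\textbf{Step 3: condition (d).} Take a copy $(\tilde\tau_0,(\tilde b_j,\tilde\sigma_j)_j)$ of $(\tau_0,(b_j,\sigma_j)_j)$ that has the same type over $(a_1,a_2)$ and is independent from it over $(a_1,a_2)$. By Lemma~\ref{lem:trans}, $\sigma_1-\tilde\sigma_1$ is invertible. Hence so is $\sigma_2-\tilde\sigma_2=\alpha_1(\sigma_1-\tilde\sigma_1)$.

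Consider a line $\{a,b,b'\}$, with $\sigma'=\alpha\sigma+\beta$ as above, and let $e=\Cb(bb'/a)$. Then $b'\in\acl(e,b)$, so $\sigma,\sigma'\in\dcl(e,b)$. Likewise $\tilde\sigma,\tilde\sigma'\in\dcl(e,\tilde b)$. Therefore
\[
\alpha=(\sigma'-\tilde\sigma')(\sigma-\tilde\sigma)^{-1}\qquad\text{and}\qquad\beta=\sigma'-\alpha\sigma
\]
lie in $\dcl(e,b,\tilde b)$. They also lie in $\dcl(a)$, and $(b,\tilde b)$ is generic over $a$. So $\alpha,\beta\in\dcl(e)$, and~\eqref{eq:transfer} gives $a\subseteq\acl(e)$.

\textbf{Step 4: the rest of condition (c).} By (d), no two of the $b_j$ are interalgebraic. Let $\{a,b,b'\}$ be a line, let $b''$ be the remaining $b_j$, and let $\{a'',b,b''\}$ be the line through $b$ and $b''$. The tuples $a,a'',b$ are $\MM$-independent, and $b''\in\acl(a'',b)\setminus\acl(b)$. So $b''\notin\acl(a,b)=\acl(a,b')$. Hence $(a,b,b'')$, $(a,b',b'')$ and $(b,b',b'')$ are all $\MM$-independent. Fact~\ref{fact:config} now applies.
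\end{proof}

In the corollaries we drop the standing assumptions on $\KK$.

\begin{corollary}\label{cor:main}
A non-locally modular strongly minimal definable relic $\MM$ of a $1$-h-minimal or $T$-convex field interprets an algebraically closed field.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}, an elementary extension of $\MM$ interprets an infinite field. As $\MM^{\mathrm{eq}}$ eliminates $\exists^\infty$, this is a first-order condition on the parameters of the interpretation. So $\MM$ interprets an infinite field, which is algebraically closed by Macintyre's theorem on $\omega$-stable fields.
\end{proof}

\begin{corollary}\label{cor:which}
A $1$-h-minimal field $\KK$ has a non-locally modular strongly minimal definable relic $\MM$ if and only if $K$ is algebraically closed or real closed. In that case $\dim M=[K^{\mathrm{alg}}:K]$ for every such relic.
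\end{corollary}
\begin{proof}
If $K$ is algebraically closed or real closed, the pure field $K^{\mathrm{alg}}$ is such a relic. For the converse, we may pass to the admissible field of Proposition~\ref{prop:examples}. This changes neither the theory of the pure field nor $\dim M$. Let $F$ be the field given by Theorem~\ref{thm:main}. By weak elimination of imaginaries in $\MM$, and since finite sets of tuples are coded in any field, $F$ is definable in $\KK$. Being strongly minimal, it has dimension $\dim M$. Acosta L\'opez and Hasson proved that an infinite field definable in a $1$-h-minimal field is definably isomorphic to a finite extension of it~\cite{AH}. So $[K^{\mathrm{alg}}:K]=\dim M$ is finite, and the Artin--Schreier theorem completes the proof.
\end{proof}

\begin{corollary}\label{cor:rcvf}
A non-locally modular strongly minimal relic of a real closed valued field interprets an algebraically closed field.
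\end{corollary}
\begin{proof}
Castle and Hasson show that such a relic is elementarily equivalent to a definable relic of a real closed valued field~\cite[Section 4]{CH}. Apply Corollary~\ref{cor:main}, and transfer the field as in its proof.
\end{proof}

Our argument does not apply in positive characteristic (Example~\ref{ex:charp}), where~\cite{CHY} treats algebraically closed valued fields by other means.

\begin{question}
Does the trichotomy hold for definable relics of every perfect henselian valued field of positive characteristic?
\end{question}

\appendix
\section{Examples}\label{sec:ex}

The examples below mark the limits of the main theorem and of its proof.

\begin{example}[Imaginary universes]\label{ex:residue}
Expand the residue field of $\mathbb{C}((t))$ by a model of the strongly minimal theory of~\cite{Hr}. Arbitrary expansions of the residue field preserve $1$-h-minimality~\cite[\S4.1]{CHR}. So we obtain a $1$-h-minimal field with a strongly minimal relic that is not locally modular and interprets no infinite group. Thus the word ``definable'' cannot be removed from Theorems~\ref{thmA} and~\ref{thmB}.
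\end{example}

\begin{example}[A limit map of small rank]\label{ex:level}
Let $g(\eps,u)=(u_1+\eps u_2,\,u_1^2+\eps u_3)$. The limit map $(u_1,u_1^2)$ has rank one, and its level sets in $K^3$ are planes. One step of the elimination in Theorem~\ref{thm:acc}, with $\Phi(v)=v^2$, replaces the second coordinate by $u_3-2u_1u_2-\eps u_2^2$. So the level sets of $g(\eps,\cdot)$ through $r$ accumulate on the line
\[
u_1=r_1,\qquad u_3-2u_1u_2=r_3-2r_1r_2,
\]
which the limit map alone does not determine.
\end{example}

\begin{example}[Positive characteristic]\label{ex:charp}
In an algebraically closed valued field of characteristic $\ell>0$, all the curves $y=t_1x^\ell+t_2$ have slope zero. So Lemma~\ref{lem:trans} fails. Correspondingly, the inverse of the Frobenius map does not satisfy (T).
\end{example}

\end{document}
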